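\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tr}{^{\rm T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
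\newtheorem{data}[theorem]{Data}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[An alternating matrix and a chain of matrices]{An alternating matrix and a chain of matrices,\\ with a classification of the Gorenstein cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bX$ be a generic alternating $n\times n$ matrix and $\bT$ be a generic $m\times n$ matrix. For $2\le 2r\le n$, the ideal $\Pf_{2r+2}(\bX)+I_1(\bT\bX)$ is perfect exactly when $2r+m\le n$, and is Gorenstein exactly when $2r+m<n$. Kustin's theorem is the case $r=m=1$. More generally, we replace $\bT$ by a chain of generic matrices and impose arbitrary compatible rank conditions on all of the products. Over any Noetherian base ring the resulting ideal is perfect, and we determine exactly when it is Gorenstein. Over a normal domain we compute the divisor class group of the quotient. The answers are read from a graph whose edges have length one or two. They come from a formula for the canonical divisor of a Borel orbit closure in $\GL_N/\Sp_N$.
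\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

In their work on Aluffi algebras, Ramos and Simis met the ideal $\Pf_4(\bX)+I_1(\mathbf t\bX)$, where $\bX$ is a generic alternating $n\times n$ matrix and $\mathbf t$ is a generic row vector. Kustin \cite[Thm.~4.8 and Cor.~5.3]{K} confirmed their conjecture that this ideal is perfect and Gorenstein, of grade $\binom{n-2}2+2$, for $4\le n$. He also showed that the quotient has the same divisor class group as the base ring. The ideal expresses two rank conditions: $\rank\bX\le2$ and $\rank\mathbf t\bX=0$. In this paper we allow any number of vectors and every possible rank condition, and we decide when the conclusions of Kustin's theorem hold.

Let $R_0$ be a non-zero commutative Noetherian ring and $\bT$ be a generic $m\times n$ matrix. The most direct extension is Corollary~\ref{direct}. For $2\le 2r\le n$, the ideal
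$$\Pf_{2r+2}(\bX)+I_1(\bT\bX)$$
is perfect if and only if $2r+m\le n$, in which case its grade is $\binom{n-2r}2+2rm$. It is Gorenstein if and only if $2r+m<n$. Corollary~\ref{table} treats arbitrary bounds on the four ranks of $\bX$, $\bT$, $\bT\bX$, and $\bT\bX\bT\tr$; a table with six lines gives the Gorenstein cases and the class group. Both statements follow from our main result, Theorem~\ref{main}, in which $\bT$ is replaced by a chain $\bT_1,\dots,\bT_\ell$. To each system of ranks we attach an explicit ideal $J$ and an explicit directed graph with edges of length $1$ and $2$. The ideal $J$ is always perfect. It is Gorenstein if and only if every cycle of the graph has signed length zero. When $R_0$ is a normal domain, the class group of the quotient is $\Cl(R_0)\oplus\ZZ^b$, where $b$ is the number of independent cycles. For Kustin's ideal the graph is a tree.

The main ingredient is Lemma~\ref{ingredient}. It concerns the orbit closures of the group of lower triangular matrices in the space of invertible alternating matrices, and it gives their class groups, Picard groups, and canonical divisors in every characteristic. It therefore also decides which $\Sp_N$-orbit closures in the flag variety, and which skew-symmetric matrix Schubert varieties, are Gorenstein.

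Parts of this picture were known. The case $m=1$, $n\in\{2r+1,2r+2\}$ of Corollary~\ref{direct} consists of the two families of Huneke and Ulrich \cite{HU}. The zero sets of our ideals are orbit closures for a symmetric quiver of type $A$ \cite{DW}. Kinser, Lanini, and Rajchgot \cite{KLR}, using results of Brion \cite{B01,B03}, proved that such orbit closures are normal and Cohen-Macaulay over an algebraically closed field of characteristic other than two. Our block matrix $\bZ$ is a variant of their construction, which descends from \cite{Z,LM}. L\H{o}rincz \cite{L1} studied related varieties by collapsing vector bundles. In \cite{L2} he found the equations of the rank loci for a fixed non-degenerate form, and showed that the loci on which $\bT$ has full rank are Gorenstein. Marberg and Pawlowski \cite{MP} found the equations of skew-symmetric matrix Schubert varieties and proved that they are Cohen-Macaulay. We deduce perfection and primality from their theorem, and claim little novelty for that step. To our knowledge, the Gorenstein classification, the class groups, and the formula for the canonical divisor are new. They are modeled on Ramanathan's formula for the canonical sheaf of a Schubert variety \cite{Ra} and on its use by Woo and Yong \cite{WY}.

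\section{Notation, conventions, and preliminary results.}

\subsection*{Perfection and Pfaffians}

\begin{chunk}
A proper ideal $J$ in a Noetherian ring $R$ is {\em perfect} of grade $\mathfrak g$ if its grade and the projective dimension of $R/J$ are both $\mathfrak g$. It is {\em Gorenstein} if, in addition, $\Ext^{\mathfrak g}_R(R/J,R)$ is cyclic. We write $I_t(M)$ for the ideal of $t\times t$ minors of a matrix $M$, and $[i]$ for $\{1,\dots,i\}$. If $X$ is alternating, then $X_I$ is the principal submatrix with index set $I$, and $\Pf_{2t}(X)$ is generated by the $\Pf(X_I)$ with $|I|=2t$. If $M$ has an even number of rows, then $\Pf(MXM\tr)$ is an alternating multilinear function of those rows.
\end{chunk}

\subsection*{Matchings}

\begin{chunk}\label{arcs}
Let $N$ be even. A {\em matching} is an involution $z$ of $[N]$ without fixed points. Its {\em arcs} are the pairs $(u,z(u))$ with $u<z(u)$. Two arcs with endpoints $i<j<k<l$ are
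$$\text{{\em disjoint}: }(i,j),(k,l);\qquad\text{{\em crossing}: }(i,k),(j,l);\qquad\text{or {\em nested}: }(i,l),(j,k).$$
Define
$$D(z)=\{\{u,v\}\mid u\ne v,\ u<z(v),\ v<z(u)\}.$$
The two members of an element of $D(z)$ lie on different arcs. A disjoint pair of arcs contributes nothing to $D(z)$, a crossing pair contributes $\{i,j\}$, and a nested pair contributes $\{i,j\}$ and $\{i,k\}$. The letter $w$ always denotes the matching $w(u)=N+1-u$.
\end{chunk}

\begin{definition}\label{graph}
For arcs $\alpha=(u,u')$ and $\beta=(v,v')$ of $z$, write $\alpha\prec\beta$ if $u<v$ and $u'<v'$. The vertices of the graph $\Gamma(z)$ are the arcs of $z$. For $\alpha\prec\beta$ there is an edge $\alpha\to\beta$
\begin{enumerate}[\rm(a)]
\item of length $1$, if $\alpha$ and $\beta$ cross and no arc $\gamma$ satisfies $\alpha\prec\gamma\prec\beta$;
\item of length $2$, if $\alpha$ and $\beta$ are disjoint and every arc $\gamma$ with $\alpha\prec\gamma\prec\beta$ crosses both of them.
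\end{enumerate}
There are no other edges. Let $b(z)$ be the first Betti number of the underlying undirected graph. We call $z$ {\em balanced} if there is an integer-valued function $h$ on the arcs with
$$h(\beta)-h(\alpha)=\len(\alpha,\beta)\quad\text{for every edge }\alpha\to\beta.$$
Equivalently, every cycle has signed length zero.
\end{definition}

\subsection*{Orbits}

\begin{chunk}\label{orbits}
Let $\kk$ be an algebraically closed field and $\mathcal A$ be the variety of invertible alternating $N\times N$ matrices over $\kk$. The group $\GL_N$ acts by $g\cdot A=gAg\tr$. Let $B$ be the lower triangular subgroup and $H$ be the diagonal torus. The basic characters of $H$, and of $B$, are $\epsilon_1,\dots,\epsilon_N$. Let $E_{uv}$ be the alternating matrix with $1$ in position $(u,v)$, $-1$ in position $(v,u)$, and zeros elsewhere. For an arc $\alpha=(u,v)$, put $E_\alpha=E_{uv}$ and $\epsilon_\alpha=\epsilon_u+\epsilon_v$.

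For a matching $z$, let $A_z=\sum_\alpha E_\alpha$, let $O_z=B\cdot A_z$, and let $Y_z$ be the closure of $O_z$ in $\mathcal A$. The stabilizer of $A_z$ in $H$ is the torus $H_z=\bigcap_\alpha\ker\epsilon_\alpha$. Put
$$r_z(i,j)=\#\{u\le i\mid z(u)\le j\}.$$
Gaussian elimination shows that the $O_z$ are all of the $B$-orbits in $\mathcal A$. The orbit $O_z$ consists of the matrices whose northwest $i\times j$ submatrix has rank $r_z(i,j)$ for all $i,j$.
\end{chunk}

We use the following results of Marberg and Pawlowski, restricted to invertible matrices.

\begin{theorem}[{\cite[Section 1]{MP}}]\label{MP}
The variety $Y_z$ consists of the matrices in $\mathcal A$ whose northwest $i\times j$ submatrix has rank at most $r_z(i,j)$ for all $i,j$. It is Cohen-Macaulay. Its ideal is generated by the Pfaffians of the principal submatrices whose index set $I$ has even size and satisfies
\begin{equation}\label{bad}
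I\subseteq[i]\quad\text{and}\quad |I\cap[j]|>r_z(i,j)
\end{equation}
for some $j\le i$.
\end{theorem}

\begin{chunk}\label{closed}
The rank $r_w(i,j)=\max(0,i+j-N)$ is the smallest that an invertible matrix can have. Hence $Y_w=O_w$, and every non-empty closed $B$-stable subset of $\mathcal A$ contains $A_w$.

We also use three results of Rosenlicht \cite{R61,R63}. An orbit of $B$ is a product of a torus and an affine space, so $\Cl(O_z)=0$. A unit on $B$ is a scalar multiple of a character. A unit on a product of irreducible varieties is a product of units on the factors. It follows that a nowhere vanishing section $\sigma$ of a $B$-equivariant line bundle on $O_z$ has a {\em weight} $\chi$, meaning that $\sigma(g\cdot A)=\chi(g)\,g\cdot\sigma(A)$ for $g\in B$. In particular, every unit on $O_z$ has a weight.
\end{chunk}

\subsection*{The set up}

\begin{data}\label{data}
Let $R_0$ be a non-zero commutative Noetherian ring and $n_0,\dots,n_\ell$ be positive integers. Let $\bX$ be a generic alternating $n_0\times n_0$ matrix and, for $1\le a\le\ell$, let $\bT_a$ be a generic $n_a\times n_{a-1}$ matrix. Let $\cR$ be the polynomial ring over $R_0$ in their entries. For $b\le a$, put $\bT_{a,b}=\bT_a\cdots\bT_{b+1}$ and $\bU_a=\bT_{a,0}$; an empty product is the identity matrix.

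Fix a {\em rank array}. This is a collection of integers which arises as
$$s_{ab}=\rank\bT_{a,b}\quad(0\le b<a\le\ell),\qquad p_{ab}=\rank\bU_a\bX\bU_b\tr\quad(0\le b\le a\le\ell)$$
for some specialization of the matrices over some field. Let $P_t(\bU_a,\bU_b)$ be the ideal generated by all $\Pf(M\bX M\tr)$, where $M$ has an even number of rows and consists of $t$ rows of $\bU_a$ followed by any number of rows of $\bU_b$. Define
$$J=\sum_{b<a}I_{s_{ab}+1}(\bT_{a,b})+\sum_{b\le a}P_{p_{ab}+1}(\bU_a,\bU_b).$$
Expansion of Pfaffians along a row shows that $P_1(\bU_a,\bU_b)=I_1(\bU_a\bX\bU_b\tr)$ and $P_{2t+1}(\bU_a,\bU_a)=\Pf_{2t+2}(\bU_a\bX\bU_a\tr)$.
\end{data}

\begin{notation}\label{blocks}
Let $N=2(n_0+\dots+n_\ell)$ and $N_a=n_0+\dots+n_{a-1}$. Cut $[N]$ into consecutive {\em blocks}
$$F_\ell,\dots,F_0,F_0^*,\dots,F_\ell^*,\qquad |F_a|=|F_a^*|=n_a,$$
and number these $1,\dots,2\ell+2$. We identify $F_a^*$ with $F_a$ by means of $w$. Let $\bZ$ be the alternating matrix with $\bX$ in position $(F_0,F_0)$, $-\bT_a$ in position $(F_a,F_{a-1}^*)$, the identity in position $(F_a,F_a^*)$, and zero in all positions not determined by these. For $\ell=1$,
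$$\bZ=\begin{bmatrix}0&0&-\bT_1&1\\0&\bX&1&0\\\bT_1\tr&-1&0&0\\-1&0&0&0\end{bmatrix}.$$
Every specialization of $\bZ$ is invertible. For a specialization with the given rank array, let $\rho_{\kappa\lambda}$ be the rank of the submatrix formed by the first $\kappa$ block rows and the first $\lambda$ block columns.
\end{notation}

\begin{observation}\label{corners}
Let $\lambda\le\kappa$. The following cases are exhaustive.
\begin{enumerate}[\rm(i)]
\item If $\kappa+\lambda\le2\ell+1$, then $\rho_{\kappa\lambda}=0$.
\item If $(\kappa,\lambda)=(\ell+1+a,\ell-b)$ with $0\le b<a\le\ell$, then $\rho_{\kappa\lambda}=n_{b+1}+\dots+n_{a-1}+s_{ab}$.
\item If $(\kappa,\lambda)=(\ell+1+a,\ell+1+b)$ with $0\le b\le a\le\ell$, then $\rho_{\kappa\lambda}=N_a+N_b+p_{ab}$.
\item If $\kappa=2\ell+2$, then $\rho_{\kappa\lambda}$ is the number of columns.
\end{enumerate}
\end{observation}

\begin{proof}
Cases (i) and (iv) are clear. In case (ii), the transposed submatrix is zero outside of the rows $F_a,\dots,F_{b+1}$ and the columns $F_b^*,\dots,F_{a-1}^*$. That part is block bidiagonal. Row and column operations over $\cR$ turn it into the direct sum of $\pm\bT_{a,b}$ and an identity matrix of size $n_{b+1}+\dots+n_{a-1}$.

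In case (iii), view $\bZ$ as a bilinear form, and let $f_a$ be the column of basis vectors indexed by $F_a$. Replace each $f_a$ by $\sum_{c\le a}\bT_{a,c}f_c$. This preserves the span of the first $\lambda$ blocks whenever $\ell+1\le\lambda$, and it turns $\bZ$ into
\begin{equation}\label{tilde}
\begin{bmatrix}\widetilde{\bX}&1\\-1&0\end{bmatrix},\qquad\text{where $\widetilde{\bX}$ has $\bU_c\bX\bU_{c'}\tr$ in position $(F_c,F_{c'})$.}
\end{equation}
The identity blocks contribute $N_a+N_b$ to the rank. What remains is the part of $\widetilde\bX$ with $b\le c$ and $a\le c'$, which has rank $p_{ab}$.
\end{proof}

\begin{definition}\label{standard}
An arc with endpoints in blocks $\kappa\le\lambda$ has {\em type} $\kappa\lambda$. Over an algebraic closure, a specialization of $\bZ$ with the given rank array lies in some orbit $O_y$. Let $M_{\kappa\lambda}$ be the number of arcs of $y$ of type $\kappa\lambda$. These numbers depend only on the rank array, because
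$$\rho_{\kappa\lambda}-\rho_{\kappa-1,\lambda}-\rho_{\kappa,\lambda-1}+\rho_{\kappa-1,\lambda-1}$$
equals $M_{\kappa\lambda}$ for $\kappa<\lambda$ and $2M_{\kappa\kappa}$ for $\kappa=\lambda$. The {\em matching of the rank array} is the matching $z$ with $M_{\kappa\lambda}$ arcs of each type, arranged as follows.
\begin{itemize}
\item Within a block, the points are ordered by the block which contains their partner.
\item The arcs between two different blocks preserve order.
\item The arcs inside one block join adjacent points.
\end{itemize}
Thus $r_z$ takes the values $\rho_{\kappa\lambda}$ at the ends of blocks, and
\begin{equation}\label{increasing}
z(u)<z(v)\quad\text{if $u<v$ lie in one block and are not joined by an arc.}
\end{equation}
Let $\mathfrak g$ be the number of pairs in $D(z)$ whose two block numbers add up to at least $2\ell+2$.
\end{definition}

\section{The main ingredient.}

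Throughout this section $z$ is an arbitrary matching of $[N]$, and the notation of \ref{orbits} is in force. Our goal is the following lemma.

\begin{lemma}\label{ingredient}
The variety $Y_z$ is normal, and the following statements hold.
\begin{enumerate}[\rm(a)]
\item The prime divisors $Y_{\alpha\beta}$ in $Y_z\setminus O_z$ are indexed by the edges $\alpha\to\beta$ of $\Gamma(z)$.
\item The group $\Cl(Y_z)$ is generated by the $Y_{\alpha\beta}$. The relations are the divisors
$$\sum_{\alpha\to\beta}\big(h(\alpha)-h(\beta)\big)Y_{\alpha\beta},$$
where $h$ is an integer-valued function on the arcs. Thus $\Cl(Y_z)\cong\ZZ^{b(z)}$.
\item The divisor $-\sum_{\alpha\to\beta}\len(\alpha,\beta)\,Y_{\alpha\beta}$ is a canonical divisor of $Y_z$.
\item $\Pic(Y_z)=0$.
\end{enumerate}
In particular, $Y_z$ is Gorenstein if and only if $z$ is balanced.
\end{lemma}

\begin{example}
Let $z$ have arcs $(1,3),(2,5),(4,6)$. Then $Y_z$ is defined by $x_{12}$ and $x_{13}x_{24}-x_{14}x_{23}$, so it is Gorenstein with class group $\ZZ$. The graph is a triangle. A path made of two edges of length $1$ runs parallel to one edge of length $2$, so both lengths are needed.
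\end{example}

The proof of Lemma~\ref{ingredient} appears in \ref{proof-ingredient}, after three preparatory lemmas. The slices in the first of them play the role of the slices of Mars and Springer \cite{MS}. The list of orbits in the second is the known list of covering relations among matchings \cite{RS,HMP}. We derive it again because we need the transverse curves.

\begin{lemma}\label{slice}
Let $S_z$ be the affine space $A_z+\sum_{\{u,v\}\in D(z)}\kk E_{uv}$. Then $S_z\subseteq\mathcal A$, the action map $B\times S_z\to\mathcal A$ is smooth, and $S_z\cap O_z=\{A_z\}$. Consequently, $O_z$ has codimension $|D(z)|$, and the $E_{uv}$ with $\{u,v\}\in D(z)$ form a basis of its normal space at $A_z$.
\end{lemma}

\begin{proof}
The matrix unit in position $(u,v)$, with $v\le u$, lies in the Lie algebra of $B$ and sends $A_z$ to $\pm E_{u,z(v)}$ (read as $0$ if $u=z(v)$). These vectors span the same space as the $E_{uv}$ with $\{u,v\}\notin D(z)$. So the action map is smooth at $(1,A_z)$.

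The one-parameter subgroup $\operatorname{diag}(t^{z(u)-u})$ of $H_z$ acts on $E_{uv}$ with weight $(z(u)-v)+(z(v)-u)$, which is positive for $\{u,v\}\in D(z)$. Hence the only $H_z$-stable neighborhood of $A_z$ in $S_z$ is $S_z$ itself. Invertibility and smoothness therefore hold everywhere.

Suppose that $A\in S_z$ and $A\ne A_z$. Choose a non-zero position $(u,v)$ of $A-A_z$ which is minimal in the product order. Row $u$ and column $v$ of the northwest $u\times v$ submatrix of $A_z$ are zero. So the same submatrix of $A$ has rank $r_z(u,v)+1$, and $A\notin O_z$. The preimage of $O_z$ under the smooth action map is thus $B\times\{A_z\}$, and the last assertions follow.
\end{proof}

For an edge $\alpha\to\beta$ of $\Gamma(z)$, form a matching $y$ by reconnecting the four endpoints of $\alpha$ and $\beta$. A disjoint pair is made crossing, and a crossing pair is made nested. Put $Y_{\alpha\beta}=Y_y$.

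\begin{lemma}\label{boundary}
The orbits of codimension one in $Y_z$ are the orbits $O_y$ which come from edges $\alpha\to\beta$. For each of them, the scheme $Y_z\cap S_y$ is the reduced line $A_y+\kk E_\alpha$. The variety $Y_z$ is smooth along these orbits and is normal.
\end{lemma}

\begin{proof}
Let $y$ be any matching. By \ref{arcs}, the coordinate axes of $S_y$ are of three kinds. In each case the points of the axis other than $A_y$ lie in one orbit $O_{y'}$, where $y'$ is obtained by reconnecting two arcs with endpoints $i<j<k<l$. One finds $y'$ by inspecting a $4\times4$ matrix.
$$\begin{array}{c|c|c|l}
\text{in }y&\text{axis}&\text{in }y'&|D(y)|-|D(y')|\\\hline
\text{crossing}&E_{ij}&\text{disjoint}&1+2\,\#\{u\mid j<u<k,\ i<y'(u)<l\}\\
\text{nested}&E_{ik}&\text{crossing}&1+2\,\#\{u\mid i<u<j,\ k<y'(u)<l\}\\
\text{nested}&E_{ij}&\text{disjoint}&\text{at least }2
\end{array}$$
To obtain the last column, recall that $|D|$ counts crossing pairs once and nested pairs twice, and run through the positions of a third arc. The third line is the composite of the first two. So the difference is $1$ exactly when the two arcs of $y'$ form an edge of $\Gamma(y')$. In particular, every edge of $\Gamma(z)$ gives an orbit of codimension one in $Y_z$. Note also that distinct axes of $S_y$ give distinct matchings $y'$.

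Conversely, let $O_y$ have codimension one in $Y_z$. The preimage of $Y_z$ under the smooth map $B\times S_y\to\mathcal A$ is $B\times(Y_z\cap S_y)$. Hence $Y_z\cap S_y$ is a reduced $H_y$-stable curve, and each of its components meets $O_z$. The characters $\epsilon_u$ with $u<y(u)$ form a basis for the character group of $H_y$. In this basis, a crossing pair of arcs gives an axis of weight $\epsilon_i+\epsilon_j$, and a nested pair gives axes of weights $\epsilon_i\pm\epsilon_j$. No two of these weights are proportional, so a point with two non-zero coordinates has an orbit of dimension at least two. Each component of $Y_z\cap S_y$ is therefore an axis with $y'=z$. There is only one such axis, and by the table it comes from an edge.

Since $Y_z\cap S_y$ is smooth, $Y_z$ is smooth along $O_y$. Normality follows from Theorem~\ref{MP} and Serre's criterion.
\end{proof}

The next proof uses the standard induction along the weak order; compare \cite{RS,B01}.

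\begin{lemma}\label{pic}
$\Pic(Y_z)=0$.
\end{lemma}

\begin{proof}
We induct on $\dim Y_z$. The case $z=w$ is covered by \ref{closed}. Otherwise, choose $i$ with $z(i)<z(i+1)$. Let $s$ be the transposition of $i$ and $i+1$, and let $y=szs$. The arcs of $z$ through $i$ and $i+1$ are distinct. In passing to $y$ they change from disjoint to crossing or from crossing to nested, and no other pair changes its kind. So $\dim Y_y=\dim Y_z-1$. Let $Q$ be the group generated by $B$ and $s$, and put
$$\widetilde Y=\{(gB,A)\in Q/B\times\mathcal A\mid g^{-1}\cdot A\in Y_y\}.$$
The first projection $\varphi$ is a locally trivial fibration over $Q/B=\mathbb P^1$ with fiber $Y_y$. The second projection $\pi$ is proper. Its image contains $O_z$, so by dimension the image is $Y_z$.

We claim that $\pi$ is birational. Let $j=z(i)$; then $j\notin\{i,i+1\}$, and
$$r_y(i,j)=r_z(i-1,j)=r_z(i+1,j)-1.$$
Take $A\in O_z$ and consider only its first $j$ columns. Up to a scalar, exactly one non-trivial combination of rows $i$ and $i+1$ lies in the span of the earlier rows, and it depends regularly on $A$. If $g^{-1}\cdot A\in Y_y$, then entries $i$ and $i+1$ of row $i$ of $g^{-1}$ must be the coefficients of this combination. These entries determine $gB$. The claim follows, and $\pi_*\mathcal O_{\widetilde Y}=\mathcal O_{Y_z}$ by normality.

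Let $\mathcal L$ be a line bundle on $Y_z$. It suffices to show that $\pi^*\mathcal L$ is trivial. The complement of a fiber of $\varphi$ is $\mathbb A^1\times Y_y$, whose Picard group is zero by induction and normality. Thus $\pi^*\mathcal L\cong\varphi^*\mathcal O(d)$ for some $d$. There are two cases.

Suppose that $i\ne N/2$ and $r_y(i,N-i)=0$. Then the northeast $i\times i$ minor is a unit on $Y_y$, of weight $\sum_{u\le i}\epsilon_u+\sum_{u>N-i}\epsilon_u$. The coefficients of $\epsilon_i$ and $\epsilon_{i+1}$ in this weight differ by one. So this unit trivializes $\varphi^*\mathcal O(\pm1)$, and $\pi^*\mathcal L$ is trivial.

In the remaining case we have $Q\cdot A_w\subseteq Y_y$. Indeed, if $i=N/2$, then $(i,i+1)$ is an arc of $w$ and $Q\cdot A_w=O_w$. If $i\ne N/2$, put $w'=sws$. The first paragraph, applied to $w'$, gives $Q\cdot A_w\subseteq Y_{w'}$. The functions $r_{w'}$ and $r_w$ differ only at $(i,N-i)$ and $(N-i,i)$, where $r_{w'}$ equals $1$. Since $r_y(i,N-i)\ge1$, Theorem~\ref{MP} gives $Y_{w'}\subseteq Y_y$. It follows that $\pi^{-1}(A_w)$ is a section of $\varphi$. The bundle $\pi^*\mathcal L$ is trivial on this section, so $d=0$.
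\end{proof}

\begin{chunk}\label{proof-ingredient}
{\bf Proof of Lemma~\ref{ingredient}.} Normality, (a), and (d) have been established.

(b) We first construct a unit $f_\gamma$ on $O_z$, of weight $\epsilon_\gamma$, for each arc $\gamma$. Given $i$ and $j$, let $I=\{u\le i\mid z(u)\le j\}$, and let $\Delta_{ij}$ be the minor with rows $I$ and columns $z(I)$. The Cauchy-Binet formula gives
$$\Delta_{ij}(g\cdot A_z)=\pm\prod_{u\in I}g_{uu}\,g_{z(u)z(u)}\qquad(g\in B).$$
For $\gamma=(i,j)$, take $f_\gamma=\Delta_{ij}/\Delta_{i-1,j}$. The weight of any unit on $O_z$ is trivial on $H_z$, so it is an integer combination of the $\epsilon_\gamma$. Hence every unit is a scalar times a Laurent monomial in the $f_\gamma$.

Fix an edge $\alpha\to\beta$ with corresponding matching $y$, and let $C$ be the line $\{A_y+tE_\alpha\}$ of Lemma~\ref{boundary}. The torus $H_y$ scales $t$ by the non-zero character $\epsilon_\alpha$. A unit of weight $\chi$ therefore restricts on $C$ to a multiple of $t^\nu$, where $\chi=\nu\epsilon_\alpha$ on $H_y$. The map $B\times C\to Y_z$ is smooth, so $\nu$ is the order of the unit along $Y_{\alpha\beta}$. On $H_y$ we have $\epsilon_\beta=-\epsilon_\alpha$, and $\epsilon_\gamma=0$ for all other arcs $\gamma$ of $z$. Thus $\prod f_\gamma^{h(\gamma)}$ has order $h(\alpha)-h(\beta)$ along $Y_{\alpha\beta}$. Since $\Cl(O_z)=0$, the localization sequence for class groups gives the presentation in (b). It is the presentation of $H^1(\Gamma(z),\ZZ)$.

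(c) By adjunction, the canonical bundle of the smooth locus of $Y_z$ is the determinant $\mathcal K$ of its normal bundle in $\mathcal A$. By Lemma~\ref{slice}, $H_z$ acts on the fiber of $\mathcal K$ at $A_z$ by $\delta_z=\sum_{\{u,v\}\in D(z)}(\epsilon_u+\epsilon_v)$. Let $d_u$ be the number of pairs in $D(z)$ which contain $u$, and let $(u,u')$ be an arc. By \ref{arcs}, every other arc contributes to $d_u-d_{u'}$ the number of its endpoints which lie between $u$ and $u'$. So $d_u-d_{u'}=u'-u-1$. Since $\epsilon_{u'}=-\epsilon_u$ on $H_z$, we obtain
$$\delta_z=-\theta_z\ \text{ on }H_z,\qquad\text{where}\quad\theta_z=\sum_{u=1}^N u\,\epsilon_u+\sum_{u<z(u)}\epsilon_u.$$
By \ref{closed}, $\mathcal K$ has a nowhere vanishing section $\sigma$ on $O_z$, and its weight restricts to $-\delta_z$ on $H_z$. After multiplying by a monomial in the $f_\gamma$, we may assume that $\sigma$ has weight $\theta_z$.

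Keep $y$ and $C$ as above. The torus $H_y$ acts on the fiber of $\mathcal K$ at $A_y$ by $\delta_y-\epsilon_\alpha$. So $\mathcal K|_C$ has a trivializing section of $H_y$-weight $\theta_y+\epsilon_\alpha$. If $\nu$ is the order of $\sigma$ along $Y_{\alpha\beta}$, then $\sigma|_C$ is a multiple of $t^\nu$ times this section. Therefore
$$(\nu+1)\epsilon_\alpha=\theta_z-\theta_y\quad\text{on }H_y.$$
If the edge has length $1$, then $z$ and $y$ have the same left endpoints; so $\theta_z=\theta_y$ and $\nu=-1$. If it has length $2$, then $(i,j),(k,l)$ are replaced by $(i,k),(j,l)$. On $H_y$ we then have $\theta_z-\theta_y=\epsilon_k-\epsilon_j=-\epsilon_i-\epsilon_j=-\epsilon_\alpha$, so $\nu=-2$. This proves (c).

Finally, the normal Cohen-Macaulay variety $Y_z$ is Gorenstein if and only if its canonical divisor is Cartier. By (d), this means that the divisor is principal. By (b) and (c), it is principal if and only if $z$ is balanced. \qed
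\end{chunk}

\section{The main result.}

In this section $z$ is the matching of the rank array of Data~\ref{data}. Theorem~\ref{main} is obtained by identifying $\Spec\cR/J$, up to a harmless factor, with an open subset of $Y_z$. Until then, we assume that $R_0=\kk$ is an algebraically closed field.

For $\lambda\le\kappa$, let $\mathfrak Q_{\kappa\lambda}\subseteq\kk[\mathcal A]$ be the ideal generated by the Pfaffians (\ref{bad}), where $i$ and $j$ are the last points of blocks $\kappa$ and $\lambda$. By multilinearity, $\mathfrak Q_{\kappa\lambda}$ is unaffected by a change of basis which preserves the span of the first $\kappa$ blocks and the span of the first $\lambda$ blocks.

\begin{lemma}\label{reduce}
The ideal of $Y_z$ is $\sum\mathfrak Q_{\kappa\lambda}$. In particular, $Y_z$ is stable under the group of invertible block lower triangular matrices.
\end{lemma}

\begin{proof}
We first note that
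\begin{equation}\label{Dblocks}
\{i,j\}\in D(z)\iff\begin{array}{l}i\ne j,\ \ z(i)\text{ lies in a later block than }j,\\\text{and }z(j)\text{ lies in a later block than }i.\end{array}
\end{equation}
Indeed, if $\{i,j\}\in D(z)$ and $z(i)$ lay in the block of $j$, then (\ref{increasing}), applied to $j<z(i)$, would give $z(j)<i$.

Let $I$ satisfy (\ref{bad}) for $(i,j)$. We show that its Pfaffian lies in $\sum\mathfrak Q_{\kappa\lambda}$ by induction on $i+j$; the condition cannot hold when $j=0$.

If $i=j$, then $|I|$ and $r_z(i,i)$ are both even, so $I$ satisfies (\ref{bad}) for $(i,j-1)$. The same is true if $z(j)\le i$, because then $r_z(i,j-1)=r_z(i,j)-1$. If $j<i$ and $z(i)\le j$, then $r_z(i-1,j)=r_z(i,j)-1$. In this case, expansion along row $i$ (if $i\in I$) expresses the Pfaffian in terms of Pfaffians which satisfy (\ref{bad}) for $(i-1,j)$.

Otherwise $\{i,j\}\in D(z)$. Let $i'$ and $j'$ be the last points of the blocks of $i$ and $j$. By (\ref{Dblocks}) and the ordering within blocks, $z$ maps $[i,i']$ beyond $j'$ and maps $[j,j']$ beyond $i'$. So $r_z(i',j')=r_z(i,j)$, and $I$ satisfies (\ref{bad}) for $(i',j')$.
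\end{proof}

Let $S\subseteq\mathcal A$ be the affine space of alternating matrices which agree with $A_w$ in all block positions $(\kappa,\lambda)$ with $2\ell+3\le\kappa+\lambda$.

\begin{lemma}\label{translate}
The scheme $Y_z\cap S$ is isomorphic to $\Spec\cR/J$.
\end{lemma}

\begin{proof}
We go through the cases of Observation~\ref{corners}. In case (iv) the ideal $\mathfrak Q_{\kappa\lambda}$ is zero. The ideals of case (i) together are generated by the entries in the block positions with $\kappa+\lambda\le2\ell+1$. Modulo these entries, the coordinate ring of $S$ is $\cR$ and its generic matrix is $\bZ$.

In case (ii), the principal submatrix of $\bZ$ on the first $\lambda$ blocks is zero. Expand a generator of $\mathfrak Q_{\kappa\lambda}$ along all of its rows in those blocks. The result lies in the ideal of minors of size $\rho_{\kappa\lambda}+1$ of the bidiagonal matrix in the proof of Observation~\ref{corners}. Conversely, each such minor is, up to sign, one of the generating Pfaffians. So $\mathfrak Q_{\kappa\lambda}$ becomes $I_{s_{ab}+1}(\bT_{a,b})$.

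In case (iii), we may replace $\bZ$ by (\ref{tilde}). Write $F_{<a}=F_0\cup\dots\cup F_{a-1}$ and $F_{\ge a}=F_a\cup\dots\cup F_\ell$. A subset of the first $\kappa$ blocks has the form $I=I_1\cup I_2^*$, with $I_1\subseteq F_{\ge0}$ and $I_2\subseteq F_{<a}$. Its Pfaffian is zero unless $I_2\subseteq I_1$, and then it is $\pm\Pf(\widetilde\bX_L)$ with $L=I_1\setminus I_2$. The number of elements of $I$ in the first $\lambda$ blocks is $|I_1|+|I_2\cap F_{<b}|$. For fixed $L$, this is largest when $I_2=F_{<a}\setminus L$, and then it equals
$$N_a+N_b+|L\cap F_{\ge a}|-|L\cap F_{<b}|.$$
So $\mathfrak Q_{\kappa\lambda}$ becomes the ideal generated by the $\Pf(\widetilde\bX_L)$ with $|L\cap F_{\ge a}|-|L\cap F_{<b}|>p_{ab}$. Expansion along a row in $F_{<b}$ preserves this inequality, so we need only keep the sets $L\subseteq F_{\ge b}$. The rows of $\bU_c$ are combinations of the rows of $\bU_b$ for $b\le c$, and of the rows of $\bU_a$ for $a\le c$. By multilinearity, the ideal is $P_{p_{ab}+1}(\bU_a,\bU_b)$.
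\end{proof}

\begin{proposition}\label{product}
There are an open neighborhood $\Omega$ of $A_w$ in $\mathcal A$ and an open subset $W$ of an affine space such that $Y_z\cap\Omega\cong W\times\Spec\cR/J$. The isomorphism is defined over the prime field.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of matrices $A$ for which $A_{[w(j),j]}$ is invertible for every $j>N/2$. Let $e_1,\dots,e_N$ be the standard row vectors. For $j>N/2$, let $V_j$ be the span of the $e_u$ with $w(j)<u\le j$. Let $B'$ be the group of those $g\in B$ whose row $j$ is $e_j$ for $j\le N/2$ and lies in $V_j$ for $j>N/2$.

The slice $S_w$ consists of the matrices which agree with $A_w$ on and below the antidiagonal. Clearly $B'\cdot S_w\subseteq\Omega$. Let $A\in\Omega$ and $g\in B'$. Then $g\cdot A\in S_w$ if and only if, for each $j>N/2$, row $j$ of $g$ is $A$-orthogonal to all $e_u$ with $w(j)<u<j$, and $e_{w(j)}$ pairs with it to give $1$. The form is non-degenerate on the span of those $e_u$. So the orthogonality conditions define a line in $V_j$, spanned by a vector with non-zero $e_j$-coefficient. This vector pairs non-trivially with $e_{w(j)}$, because $A_{[w(j),j]}$ is invertible. Hence $g$ exists, is unique, and depends regularly on $A$. Thus the action map $B'\times S_w\to\Omega$ is an isomorphism.

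In a matrix of $S_w$, each block $(F_a,F_a^*)$ is unitriangular. Let $G$ be the group of block diagonal matrices which are the identity on each $F_a$ and are unitriangular, of the corresponding shape, on each $F_a^*$. Then the action map $G\times S\to S_w$ is an isomorphism. By Lemma~\ref{reduce}, $Y_z$ is stable under $B'$ and $G$. So $Y_z\cap\Omega\cong B'\times G\times(Y_z\cap S)$. Take $W=B'\times G$ and apply Lemma~\ref{translate}.
\end{proof}

\begin{theorem}\label{main}
Let $R_0$, $\cR$, and $J$ be as in Data~{\rm\ref{data}}, with $R_0$ an arbitrary non-zero commutative Noetherian ring. Let $z$ and $\mathfrak g$ be as in Definition~{\rm\ref{standard}}.
\begin{enumerate}[\rm(a)]
\item The ideal $J$ is perfect of grade $\mathfrak g$, and $\cR/J$ is a free $R_0$-module.
\item The ideal $J$ is Gorenstein if and only if $z$ is balanced.
\item The ring $\cR/J$ is a domain, or is normal, if and only if $R_0$ is.
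\item If $R_0$ is a normal domain, then $\Cl(\cR/J)\cong\Cl(R_0)\oplus\ZZ^{b(z)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Algebraically closed fields.} By Proposition~\ref{product}, Theorem~\ref{MP}, and Lemma~\ref{ingredient}, $\cR/J$ is a normal Cohen-Macaulay domain. The codimension of $Y_z\cap S$ in $S$ is $|D(z)|$. The entries which were set to zero in the proof of Lemma~\ref{translate} correspond to the pairs with block sum at most $2\ell+1$, and all of these pairs lie in $D(z)$. So $J$ has height $\mathfrak g$.

The non-Gorenstein locus of $Y_z$ is closed and $B$-stable. By \ref{closed}, $Y_z$ is Gorenstein if and only if $Y_z\cap\Omega$ is. Therefore $\cR/J$ is Gorenstein if and only if $z$ is balanced.

The restriction map $\Cl(Y_z)\to\Cl(Y_z\cap\Omega)\cong\Cl(\cR/J)$ is onto. A class in its kernel is represented by a $B$-stable divisor which is Cartier at $A_w$. By \ref{closed} this divisor is Cartier everywhere, and by Lemma~\ref{pic} it is principal. So $\Cl(\cR/J)\cong\ZZ^{b(z)}$.

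\smallskip
{\em Arbitrary fields.} Assertions (a), (b), and (c) descend from the algebraic closure. The map on class groups induced by the field extension is injective. Indeed, a divisorial ideal which becomes principal is invertible, and a positively graded normal domain over a field has trivial Picard group. The map is also surjective, because the generators $Y_{\alpha\beta}\cap\Omega$ are defined over the prime field.

\smallskip
{\em Arbitrary rings.} This is the method of generic perfection \cite[Section 3]{BV}. Let $\cR_\ZZ$ and $A=\cR_\ZZ/J_\ZZ$ be built over $\ZZ$, and let $\mathfrak t$ be the $\ZZ$-torsion ideal of $A$. For a prime number $p$, the ring $(A/\mathfrak t)\otimes\mathbb F_p$ has the Hilbert function of $A\otimes\mathbb Q$. So it has the same dimension as the domain $A\otimes\mathbb F_p$, of which it is a quotient, and the two rings are equal. Thus $\mathfrak t\subseteq pA$, and hence $\mathfrak t=p\mathfrak t$, for every $p$. The graded pieces of $\mathfrak t$ are finite groups, so $\mathfrak t=0$ and $A$ is $\ZZ$-free.

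The $\mathfrak g$-th syzygy of $A$ in a graded free resolution is $\ZZ$-flat and becomes free over every field, so it is projective. We obtain a graded projective resolution of $A$ of length $\mathfrak g$, and it remains exact after applying $R_0\otimes_\ZZ-$. If $\mathfrak P$ is a prime of $\cR$ which contains $J$, then the depth of $\cR_{\mathfrak P}$ is at least the depth of its fiber over $R_0$, which is at least $\mathfrak g$ \cite[Prop.~1.2.16]{BH}. This proves (a).

Let $\omega=\Ext^{\mathfrak g}_{\cR_\ZZ}(A,\cR_\ZZ)$. It is the cokernel of the dual of the last map in the resolution, so $\Ext^{\mathfrak g}_{\cR}(\cR/J,\cR)=R_0\otimes_\ZZ\omega$. Suppose that $z$ is balanced. The quotient of $\omega$ by the variables is a finitely generated abelian group which has dimension one over every field. So this quotient is $\ZZ$, and $\omega$ is cyclic by the graded Nakayama lemma. If $z$ is not balanced, then $\omega$ is not cyclic over any residue field of $R_0$. This proves (b).

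The map $R_0\to\cR/J$ is faithfully flat and its fibers are normal domains. This gives (c); see \cite[Thm.~23.9]{Ma} for normality.

Finally, let $R_0$ be a normal domain with fraction field $K$. The height one primes of $\cR/J$ which meet $R_0\setminus\{0\}$ are the extensions of the height one primes of $R_0$, and the units of $K\otimes\cR/J$ lie in $K$. Nagata's theorem \cite[Section 7]{F} yields an exact sequence
$$0\to\Cl(R_0)\to\Cl(\cR/J)\to\Cl(K\otimes\cR/J)\to0.$$
The last group is $\ZZ^{b(z)}$, so the sequence splits.
\end{proof}

\section{Consequences of the main result.}

We now make Theorem~\ref{main} completely explicit for $\ell=1$. The first step, which is valid for all $\ell$, describes the graph in terms of types. Types are ordered componentwise.

\begin{observation}\label{types}
Let $z$ be the matching of a rank array.
\begin{enumerate}[\rm(a)]
\item The arcs of a type $\kappa\lambda$ which occurs form a directed path in $\Gamma(z)$. Its total length is $M_{\kappa\lambda}-1$ if $\kappa<\lambda$, and $2M_{\kappa\kappa}-2$ if $\kappa=\lambda$.
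\item If $\alpha$ and $\beta$ have different types $\kappa\lambda$ and $\kappa'\lambda'$, then $\alpha\prec\beta$ if and only if $\kappa\lambda<\kappa'\lambda'$. In that case $\alpha$ and $\beta$ are disjoint if and only if $\lambda\le\kappa'$.
\item Every edge not listed in {\rm(a)} joins the last arc of one type to the first arc of a larger type.
\end{enumerate}
\end{observation}

\begin{proof}
Assertions (a) and (b) follow at once from the ordering in Definition~\ref{standard}. For (c), let $\alpha\prec\beta$ have different types, and suppose that $\alpha$ is not the last arc of its type. The next arc of that type lies between $\alpha$ and $\beta$, and it is disjoint from $\beta$ if $\alpha$ is. So there is no edge $\alpha\to\beta$. The argument for $\beta$ is symmetric.
\end{proof}

Let $\ell=1$. Write $n=n_0$, $m=n_1$, and $\bT=\bT_1$, and denote the ranks of $\bX$, $\bT$, $\bT\bX$, and $\bT\bX\bT\tr$ by $2r$, $s$, $p$, and $2q$. Then
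\begin{equation}\label{pair}
J=\Pf_{2r+2}(\bX)+I_{s+1}(\bT)+P_{p+1}(\bT,1)+\Pf_{2q+2}(\bT\bX\bT\tr).
\end{equation}
Put
$$c=n+p-s-2r,\qquad d=s-p,\qquad e=m-s,\qquad f=r+q-p,\qquad g=p-2q,$$
and let $\tau$ be $1$ if $g=0$ and $0$ otherwise.

\begin{corollary}\label{table}
The integers $2r,s,p,2q$ form a rank array if and only if $c,d,e,f,g,q$ are non-negative. In this case the ideal {\rm(\ref{pair})} is perfect of grade
$$\textstyle(m-s)(n-s)+\binom{n-2r}2+(s-p)(2r-p)+\binom{p-2q}2.$$
It is Gorenstein if and only if, in every line of the following table whose hypothesis holds, the equation also holds.
$$\begin{array}{c|l|l}
&\text{hypothesis}&\text{equation}\\\hline
1&d=0,\quad e,p>0,\quad c+f+g>0&e+\tau=c+2f+1\\
2&c,d,e>0&e=c\\
3&c,d,p>0,\quad f+g>0&d+\tau=2f+1\\
4&c=0,\quad d,f>0&e=1\\
5&c=0,\quad d,f,p>0&d+\tau=2f\\
6&c=f=0,\quad d,g>0&d+e=1
\end{array}$$
If $R_0$ is a normal domain, then $\Cl(\cR/J)\cong\Cl(R_0)\oplus\ZZ^b$, where $b\le2$ is the number of lines whose hypothesis holds.
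\end{corollary}

\begin{proof}
Observation~\ref{corners} gives $\rho_{31}=s$, $\rho_{22}=2r$, $\rho_{32}=n+p$, and $\rho_{33}=2n+2q$. So there are no arcs of type $11$ or $12$, and the other types are counted as follows.
$$\begin{array}{c|cccccccc}
\kappa\lambda&13&14&22&23&24&33&34&44\\\hline
M_{\kappa\lambda}&s&e&r&c&d&f&g&q
\end{array}$$
Non-negativity is therefore necessary. For sufficiency, take the direct sum of $e,c,d,f,g,q$ copies of pairs $(X,T)$ with $(m,n)$ equal to $(1,0)$, $(0,1)$, $(1,1)$, $(0,2)$, $(1,2)$, $(2,2)$, respectively, each with $X$ and $T$ of maximal rank. The four summands of the grade count the pairs of $D(z)$ in the block positions $13$, $22$, $23$, and $33$, by (\ref{Dblocks}).

By Observation~\ref{types} and Definition~\ref{graph}, the edges between different types are the following. Each is present only if both of its types occur.
$$\begin{array}{c|l|l}
\text{length}&\text{edges}&\text{condition}\\\hline
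1&13\to14,\ \ 13\to23,\ \ 14\to24,\ \ 23\to24,\ \ 24\to34&\text{none}\\
1&13\to24&c=e=0\\
1&14\to34&d=0\\\hline
2&22\to23,\ \ 23\to33,\ \ 33\to34,\ \ 34\to44&\text{none}\\
2&13\to33,\ \ 22\to24,\ \ 22\to33&c=0\\
2&23\to34&f=0\\
2&24\to44,\ \ 33\to44&g=0\\
2&13\to34&c=f=0\\
2&14\to44&d=g=0\\
2&22\to34&c=d=f=0\\
2&23\to44&d=f=g=0\\
2&22\to44&c=d=f=g=0\\
2&13\to44&c=d=e=f=g=0
\end{array}$$
If $p>0$, let $*$ be the first arc of type $34$ when $g>0$, and the first arc of type $44$ when $g=0$. No cycle passes through an arc after $*$. No cycle meets type $22$ unless $c=0$ and $d,f>0$. Below, a path from one type to another starts at the last arc of the former and ends at the first arc of the latter.

{\em Case $d=0$.} If $p=0$, then $s=0$ and the graph is a forest. If $p>0$, there are at most two paths from $13$ to $*$. The path through $14$ exists when $e>0$, and has length $e+1+\tau$. The other passes through those of $23$ and $33$ which occur. It has length $c+2f+2$, and exists unless $c=f=g=0<e$. This is line 1.

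{\em Case $c,d>0$.} The path from $13$ to $24$ through $23$ has length $c+1$. If $e>0$, there is a second path, through $14$, of length $e+1$. If $p>0$, the path from $23$ to $*$ through $24$ has length $d+1+\tau$. There is a second such path, of length $2f+2$, exactly when $f+g>0$. These are lines 2 and 3.

{\em Case $c=0$ and $d,f>0$.} The paths from $22$ to $24$ and to $33$ both have length $2$. The paths from $13$ to $24$ and to $33$ have lengths $e+1$ and $2$. If $p>0$, then the first arcs of types $24$ and $33$ are joined to $*$ by paths of lengths $d+\tau$ and $2f$. These are lines 4 and 5.

{\em Case $c=f=0$ and $d>0$.} The graph is a forest unless $g>0$. If $g>0$, there are two paths from $13$ to $34$, of lengths $2$ and $e+d+1$. This is line 6.

In each case the cycles just described form a basis for the cycles of $\Gamma(z)$. Apply Theorem~\ref{main}.
\end{proof}

The next result contains Kustin's theorem as the case $r=m=1$.

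\begin{corollary}\label{direct}
Let $R_0$ be a non-zero commutative Noetherian ring. Assume that $1\le m$ and $2\le2r\le n$, and let $J=\Pf_{2r+2}(\bX)+I_1(\bT\bX)$.
\begin{enumerate}[\rm(a)]
\item If $2r+m<n$, then $J$ is a perfect Gorenstein ideal of grade $\binom{n-2r}2+2rm$. If $R_0$ is a normal domain, then so is $\cR/J$, and $\Cl(\cR/J)\cong\Cl(R_0)$.
\item If $2r+m=n$, then $J$ is perfect of grade $\binom{n-2r}2+2rm$, but is not Gorenstein. If $R_0$ is a normal domain, then so is $\cR/J$, and $\Cl(\cR/J)\cong\Cl(R_0)\oplus\ZZ$.
\item If $2r+m>n$, then $J$ is not perfect.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), take $s=m$ and $p=q=0$ in (\ref{pair}). Then $c=n-m-2r$, $d=m$, $f=r$, and $e=g=0$. If $c>0$, no line of the table in Corollary~\ref{table} applies. If $c=0$, only line 4 applies, and its equation fails.

For (c), localize at a minimal prime of $R_0$; now $\cR$ is Cohen-Macaulay. It suffices to show that the zero set of $J$, over the algebraic closure of the residue field, is not equidimensional. For $0\le r'\le r$, let $Z_{r'}$ be the irreducible variety defined by (\ref{pair}) with $r'$ in place of $r$, with $s=\min(m,n-2r')$, and with $p=q=0$. The zero set of $J$ is the union of the $Z_{r'}$, and $Z_{r'}$ has codimension $\binom{n-2r'}2+2r'm$. The variety $Z_r$ is a component. So is $Z_{r-1}$, because it contains a point with $\rank X=2r-2$ and $\rank T>n-2r$. The codimensions of these two components differ by $2(n-2r)+1-2m$, which is odd.
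\end{proof}

\section{Remarks and questions.}

\begin{remarks}
\begin{enumerate}[\rm(a)]
\item The variety $Y_z$ and the corresponding $\Sp_N$-orbit closure in the flag variety have the same preimage in $\GL_N$, and both projections are smooth and surjective. So that orbit closure is Gorenstein if and only if $z$ is balanced.

\item A skew-symmetric matrix Schubert variety is a $B$-orbit closure in the space of all alternating $n\times n$ matrices. The map which sends an invertible alternating $2n\times2n$ matrix to its northwest $n\times n$ corner is smooth and surjective, with irreducible fibers. The preimage of the variety is therefore some $Y_z$, and the variety is Gorenstein if and only if this $z$ is balanced.

\item Theorem~\ref{main} decides whether $\cR/J$ is Gorenstein, but it does not locate the non-Gorenstein points. For Schubert varieties of type $A$, Dou \cite{Dou} proved the conjecture of Woo and Yong that the non-Gorenstein locus is the union of those components of the singular locus along which the variety is generically non-Gorenstein. Does the same hold for $Y_z$?

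\item We have treated chains in which all of the maps point the same way. The orbit closures for the other orientations also occur as slices of varieties $Y_z$ \cite{KLR}, but in general not at the closed orbit. Which of them are Gorenstein?

\item Our method does not produce free resolutions. In particular, it does not address the questions about resolutions at the end of \cite{K}. What is the Cohen-Macaulay type of $\cR/J$ when $z$ is not balanced?
\end{enumerate}
\end{remarks}

\end{document}
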